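# Fukaya Categories of Closed Surfaces via Ideal Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known mirrors of a closed surface change with its genus. We show that a single singularity serves all genera. For every $g\ge 2$, the derived Fukaya category of the closed surface of genus $g$ is obtained from the matrix factorizations of $x^2+y^3+z^7+xyz$ by dividing out the morphisms which factor through $2g+9$ indecomposable objects. In particular, any two of these Fukaya categories become equivalent after the loss of finitely many indecomposables.

We also determine what such a quotient does to curves: dividing by a closed geodesic with a suitable local system is Dehn surgery on the geodesic flow. We prove this surgery formula for all skew Anosov flows. The technical contributions are (1) a crepant modification joining all genera to one cusp, (2) a wall-crossing functor whose walls are dense, and (3) a finiteness theorem which makes this functor converge.

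## 1 Introduction

Mirror symmetry for surfaces has been built one surface at a time. For a punctured surface, Bocklandt [Bo] obtains the mirror from a dual dimer. Van de Kreeke [vdK] fills in the punctures by deforming the gentle algebra, and computes the zigzag products which determine the deformed mirror. For the closed surface $\Sigma_g$, Seidel [Se] and Efimov [Ef] use a potential of degree $2g+1$, while Pascaleff and Sibilla [PS] glue $2g-2$ local models. All these works seek an explicit algebraic model of the Fukaya category, and in all of them the underlying space depends on the surface.

We prove that one hypersurface singularity contains the Fukaya categories of all closed hyperbolic surfaces:

$$\begin{array}{c}\textbf{Every genus } g\ge 2\\ D^\pi\operatorname{Fuk}\Sigma_g\end{array}\qquad\longleftarrow\qquad\begin{array}{c}\textbf{One singularity}\\ R_0=\mathbb C[[x,y,z]]/(x^2+y^3+z^7+xyz)\end{array}$$

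### Results

For an object $X$ of an additive category $\mathcal C$, the **ideal quotient** $\mathcal C/[X]$ is formed by setting to zero all morphisms which factor through sums of copies of $X$. In a Krull–Schmidt category this removes the summands of $X$ and keeps all other indecomposables, pairwise non-isomorphic. It is therefore much milder than a Verdier quotient. We write $\underline{\operatorname{CM}}R_0$ for the stable category of Cohen–Macaulay modules, which is the homotopy category of matrix factorizations.

**A universal mirror (Theorem 5.4).** For every $g\ge 2$ there is a sum $X_g$ of $2g+9$ indecomposable Cohen–Macaulay $R_0$-modules and there are triangle equivalences
$$D^\pi\operatorname{Fuk}\Sigma_g\;\simeq\;\underline{\operatorname{CM}}R_0/[X_g]\;\simeq\;D_{\mathrm{sg}}\big(\operatorname{End}_{R_0}(R_0\oplus X_g)\big).$$
Every closed hyperbolic surface thus has a noncommutative mirror with the same center $R_0$.

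**Independence of the genus (Corollary 5.5).** For all $g,h\ge2$ there are objects $X$ and $Y$ and a triangle equivalence
$$D^\pi\operatorname{Fuk}\Sigma_g/[X]\;\simeq\;D^\pi\operatorname{Fuk}\Sigma_h/[Y].$$

**Ideal quotients are Dehn surgeries (Theorem 7.4).** The previous statement matches objects on different surfaces, and no map of surfaces accounts for it. The explanation is three-dimensional. To a skew Anosov flow $\phi$ we attach a linear category $\mathcal O(\phi)$ of closed orbits with local systems. For a geodesic flow, it is the cohomological Fukaya category of closed geodesics. Let $\phi'$ be the $+1$ Fried surgery along a closed orbit $\gamma$. Then over any field
$$\mathcal O(\phi')\;\simeq\;\mathcal O(\phi)/[(\gamma,-1)],$$
where $(\gamma,-1)$ carries the rank one local system with holonomy $-1$. Combined with known results on surgery, this gives a second proof of genus independence, for closed geodesics and over any field (Corollary 7.5).

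### The two calculations

**Nine blow-ups.** The mirror of Seidel and Efimov is an order over a cusp singularity $R_g$. Blowing up a smooth point on the exceptional cycle of a cusp produces a new cusp, whose singularity category is an ideal quotient of the old one. We compute the cycle of $R_g$. Its length grows with $g$, yet nine such blow-ups, together with blow-ups of nodes, always lead from $R_0$ to $R_g$.

**Wall-crossing.** Morphisms in $\mathcal O(\phi)$ are represented by ascending paths in the orbit space. Such a path can pass a lift of $\gamma$ on two sides. Before the surgery the two routes agree. Afterwards they differ by one turn $t$ along $\gamma$. We repair the discrepancy by allowing paths to make detours along the stable leaves of $\gamma$. This multiplies one route by $1+t$ and the other by $1+t^{-1}$, and the quotient of these factors is $t$. Both factors vanish at $t=-1$, which is why $(\gamma,-1)$ is killed.

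### Structure of the paper

Sections 2, 3 and 4 collect the results we use on ideal quotients, cusp singularities and Anosov flows. Section 5 constructs the universal mirror. Section 6 defines $\mathcal O(\phi)$ and compares it with the Fukaya category. Section 7 proves the surgery formula. Appendix A discusses earlier work and the limits of the results, and Appendix B lists notation.

### Conventions

Sections 2, 3 and 5 take place over $\mathbb C$. There $D^\pi\operatorname{Fuk}\Sigma_g$ is the split-closed derived $\mathbb Z/2$-graded Fukaya category of [Se, Ef]. Sections 4, 6 and 7 are logically independent of these and work over any field $k$. In them we compose morphisms from left to right.

## 2 Preliminaries on ideal quotients

This section recalls when an ideal quotient is triangulated, and how it appears as the singularity category of an order.

### 2.1 Quotients of triangulated categories

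Let $\mathcal C$ be a Krull–Schmidt category and $X$ an object. Between indecomposables which are not summands of $X$, the ideal $[X]$ lies in the radical. These objects therefore stay indecomposable and pairwise non-isomorphic in $\mathcal C/[X]$.

A morphism $A\to B$ is **$X$-monic** if $\operatorname{Hom}(B,X)\to\operatorname{Hom}(A,X)$ is surjective.

**Theorem 2.1** ([Jø]). *Let $\mathcal T$ be a Hom-finite Krull–Schmidt triangulated category with Serre functor $[1]$, and let $X\in\mathcal T$. Then $\mathcal T/[X]$ is triangulated. The shift of $A$ is the cone of an $X$-monic map $A\to X_A$ with $X_A\in\operatorname{add}X$. The distinguished triangles are induced by the triangles of $\mathcal T$ whose first map is $X$-monic.*

The construction uses only $\mathcal T$ and $X$. A triangle equivalence therefore induces triangle equivalences of ideal quotients.

### 2.2 Cohen–Macaulay modules

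Let $R$ be a complete normal Gorenstein surface singularity. The category $\operatorname{CM}R$ of maximal Cohen–Macaulay modules consists of the reflexive modules and is Krull–Schmidt. The stable category $\underline{\operatorname{CM}}R=\operatorname{CM}R/[R]$ is equivalent to $D_{\mathrm{sg}}(R)$ by [Bu]. It is Hom-finite with Serre functor $[1]$ by [Au].

**Lemma 2.2.** *Let $N,N'\in\operatorname{CM}R$ with $R\in\operatorname{add}N$. Then there are triangle equivalences*
$$\underline{\operatorname{CM}}R/[N]\simeq D_{\mathrm{sg}}(\operatorname{End}_RN),\qquad\big(\underline{\operatorname{CM}}R/[N]\big)/[N']\simeq\underline{\operatorname{CM}}R/[N\oplus N'].$$

*Proof.* The algebra $\Lambda=\operatorname{End}_RN$ is reflexive, and it is locally a matrix algebra on the punctured spectrum. The trace pairing therefore gives an isomorphism of bimodules $\Lambda\cong\operatorname{Hom}_R(\Lambda,R)$. Hence the $\Lambda$-modules which are Cohen–Macaulay over $R$ form a Frobenius category $\operatorname{CM}\Lambda$. Its stable category is $D_{\mathrm{sg}}(\Lambda)$ and has Serre functor $[1]$, again by [Bu, Au].

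The functor $\operatorname{Hom}_R(N,-)\colon\operatorname{CM}R\to\operatorname{CM}\Lambda$ is an equivalence [IR, Proposition 2.4]. It equips $\operatorname{CM}R$ with a Frobenius structure $\mathcal E_N$. The projective-injective objects are $\operatorname{add}N$, and the conflations are the short exact sequences which stay exact under $\operatorname{Hom}_R(N,-)$.

A conflation of $\mathcal E_{N\oplus N'}$ is also one of $\mathcal E_N$. Its first map is $N'$-monic, because $N'$ is injective in $\mathcal E_{N\oplus N'}$. The shift and the standard triangles of the stable category $\underline{\mathcal E}_{N\oplus N'}$ are thus instances of the construction in Theorem 2.1. So the identity is a triangle equivalence $\underline{\mathcal E}_{N\oplus N'}\simeq\underline{\mathcal E}_N/[N']$. Apply this to the pairs $(R,N)$, $(R,N\oplus N')$ and $(N,N')$. ∎

## 3 Preliminaries on cusp singularities

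This section fixes our language for cusps and states the mirror theorem from which we depart.

### 3.1 Cycles and blow-ups

A **cusp** is a normal surface singularity with a resolution whose exceptional divisor $D$ is a cycle of $r\ge2$ smooth rational curves. We do not require the resolution to be minimal. If the self-intersections are $-b_0,\dots,-b_{r-1}$, we call $(b_0,\dots,b_{r-1})$ a **cycle** of the cusp. The symbol $2^j$ stands for $j$ consecutive entries $2$.

We use the following classical facts [Hi, La1, La2, Lo].

- **(C1)** Two cusps with a common cycle are isomorphic.
- **(C2)** A cusp is Gorenstein of geometric genus one. On the resolution, a generator of its canonical module has divisor $-D$.
- **(C3)** The ring $R_0$ is a cusp. Its minimal resolution has one nodal rational curve of self-intersection $-1$. Blowing up the node gives the cycle $(5,1)$.

A **corner blow-up** blows up a node of $D$. It replaces $(\dots,b,b',\dots)$ by $(\dots,b+1,1,b'+1,\dots)$ and does not change the cusp. An **internal blow-up** blows up a smooth point of $D$ and replaces $D$ by its strict transform. It raises one entry by $1$, and contracting the new cycle gives a new cusp.

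Given a cycle, extend it periodically. Choose a basis $u_0,u_1$ of a lattice $L$ and put $u_{i-1}+u_{i+1}=b_iu_i$. The cones spanned by consecutive $u_i$ form a smooth fan, invariant under the automorphism $A\colon u_i\mapsto u_{i+r}$. A corner blow-up inserts the $A$-orbit of $u_i+u_{i+1}$. Two smooth $A$-invariant fans with the same support have a common refinement by such insertions. They therefore give cycles of the same cusp.

### 3.2 The mirror of Seidel and Efimov

Let $g\ge2$ and $n=2g+1$. Put
$$S_g=\mathbb C[[x,y,z]]/(x^n+y^n+z^n-xyz).$$
Let $G=\mathbb Z/n$ act diagonally with weights $(1,1,-2)$. Since $n$ is odd, the action is free away from the origin. We put $R_g=S_g^{\,G}$.

**Theorem 3.1** ([Se] for $g=2$, [Ef] for $g\ge3$). *There is a triangle equivalence $D^\pi\operatorname{Fuk}\Sigma_g\simeq D_{\mathrm{sg}}(S_g\rtimes G)$.*

These papers use the idempotent completion of the equivariant singularity category of the affine hypersurface. The origin is its only singular point, so this is the category of the completion [Or].

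## 4 Preliminaries on Anosov flows

This section recalls the orbit space of a skew flow and describes surgery in the form we need.

### 4.1 The strip

A **skew flow** is an $\mathbb R$-covered Anosov flow $\phi$ on a closed 3-manifold $M$ which has orientable weak foliations and is not a suspension. Flows are taken up to orbit equivalence. By [Ma], the skew flows are exactly the contact Anosov flows with orientable foliations.

Put $\pi=\pi_1(M)$. By [Ba, Fe, Th], the space of orbits in the universal cover is the strip
$$\mathbb O=\{(x,y)\in\mathbb R^2\mid x<y<x+1\}.$$
Stable leaves are vertical and unstable leaves are horizontal. The group $\pi$ acts diagonally, through increasing homeomorphisms of $\mathbb R$ which commute with $x\mapsto x+1$. A point $p=(x_p,y_p)$ is **periodic** if it is a lift of a closed orbit. The action has the following properties.

- **(A1)** Periodic points are dense, and each leaf contains at most one. The lifts of one closed orbit form a closed discrete subset of $\mathbb O$.
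- **(A2)** The stabilizer of a periodic point $p$ is infinite cyclic. It has a generator $t_p$ which moves all points of $(x_p,y_p)$ down and all points of $(y_p,x_p+1)$ up.
- **(A3)** Every $\pi$-orbit in $\mathbb R$ is dense.

We write $p\le q$ or $p<q$ if the inequality holds in both coordinates. A **chain** is a sequence $p_1<\dots<p_m$. We call $y_p$ the **height** of $p$. We put
$$p[1]=(y_p,\,x_p+1),\qquad\Diamond(p)=\{q\in\mathbb O\mid p\le q\le p[1]\}.$$
The set $\Diamond(p)$ is the **lozenge** of $p$. The map $[1]$ preserves the order and commutes with $\pi$. If $p$ is periodic, then by (A1) all periodic points of $\Diamond(p)$ other than $p$ and $p[1]$ lie in its interior.

### 4.2 Fried surgery

Let $\gamma$ be a closed orbit and $\Gamma\subset\mathbb O$ its set of lifts. Let $\mathbb U$ be the universal cover of $\mathbb O\setminus\Gamma$. It inherits two oriented foliations. The lifts to $\mathbb U$ of the elements of $\pi$ form the group $\Pi=\pi_1(M\setminus\gamma)$.

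Fix $z\in\Gamma$ and a lift $\gamma^-$ of the germ of the lower left quadrant at $z$. Let $\gamma^+$ be the germ of the upper right quadrant which is reached from $\gamma^-$ by passing *below* $z$. We single out two commuting elements of $\Pi$:

- $t$ is the lift of $t_z$ which fixes $\gamma^-$ and $\gamma^+$.
- $\mu$ is the deck transformation such that passing *above* $z$ leads from $\gamma^-$ to $\mu\gamma^+$.

Thus $\mu$ is the meridian of $\gamma$. For $d\in\mathbb Z$, the **surgery with coefficient $d$** is Fried's Anosov flow $\phi'$ on the Dehn filling of $M\setminus\gamma$ with meridian $\mu t^d$ [Fr]. Away from the core orbit, which we call $\gamma$ again, the flow and its foliations are unchanged. In particular, $\phi$ and $\phi'$ have the same closed orbits and share $\mathbb U$, $\Pi$ and $t$. The definition makes sense for every transitive Anosov flow with oriented foliations.

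**Theorem 4.1** ([Fe], see also [BI]). *If $\phi$ is skew and $d\ge0$, then $\phi'$ is skew. Its strip $\mathbb O'$ can be given coordinates which induce the same oriented foliations on $\mathbb U$.*

**Remark 4.2.** The positive surgeries of [Fe, BI] are those which contract the holonomy inside lozenges. Our sign agrees with theirs. In $\mathbb O'$ a point $\mu w$ near $\mu\gamma^+$ is identified with the point $t^{-d}w$ near $\gamma^+$. For $d>0$, a horizontal leaf passing above $z$ therefore arrives lower than it did before the surgery.

## 5 The universal mirror

In this section we join the cusp $R_g$ to the cusp $R_0$. We first translate internal blow-ups into ideal quotients, and then compute the cycle of $R_g$.

$$\underline{\operatorname{CM}}R_0\ \xrightarrow{\ 9\text{ modules}\ }\ \underline{\operatorname{CM}}R_g\ \xrightarrow{\ 2g\text{ modules}\ }\ D^\pi\operatorname{Fuk}\Sigma_g$$

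### 5.1 Internal blow-ups

**Proposition 5.1.** *Let $R$ be a complete cusp. Perform $m$ internal blow-ups at distinct points of one of its cycles, and let $R'$ be the resulting complete cusp. Then*
$$\underline{\operatorname{CM}}R'\simeq\underline{\operatorname{CM}}R/[N]$$
*as triangulated categories, where $N$ is the sum of $R$ and $m$ pairwise non-isomorphic nonfree indecomposable modules.*

*Proof.* Let $\tilde Y$ be the blown-up surface. Contract the strict transform of the cycle, keeping the $m$ new curves. This gives maps
$$\tilde Y\xrightarrow{\ \sigma\ }Y\xrightarrow{\ f\ }\operatorname{Spec}R.$$
The contraction is first made analytically. A union of $m$ small disks, one transverse to each new curve, is an $f$-ample divisor. So $f$ is projective, and we may pass to the complete base. The surface $Y$ has a single singular point, with complete local ring $R'$.

The Leray spectral sequence gives an exact sequence
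$$0\to H^1(Y,\mathcal O_Y)\to H^1(\tilde Y,\mathcal O_{\tilde Y})\to H^0(Y,R^1\sigma_*\mathcal O_{\tilde Y})\to0.$$
The last two terms have dimension one by (C2). Hence $\mathbf Rf_*\mathcal O_Y=R$.

A 2-form with a simple pole along a curve has neither zero nor pole on the exceptional curve of a blow-up at a smooth point. By (C2), the generator of $\omega_R$ therefore trivializes $\omega_Y$ on the smooth locus of $Y$. Since $Y$ is normal, $\omega_Y\cong\mathcal O_Y$.

We now use the theorem of Van den Bergh [VdB, Theorem A and Section 3.5]. It concerns a projective map to a complete local ring with fibers of dimension at most one and $\mathbf Rf_*\mathcal O_Y=R$. It provides a tilting bundle $\mathcal V$ with pairwise non-isomorphic indecomposable summands, namely $\mathcal O_Y$ and one for each exceptional curve. Put $\Lambda=\operatorname{End}_Y\mathcal V$. Then $D_{\mathrm{sg}}(Y)\simeq D_{\mathrm{sg}}(\Lambda)$.

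The bundle $\mathcal End\,\mathcal V$ is self-dual and has no higher cohomology. Since $\omega_Y\cong\mathcal O_Y$, Grothendieck duality gives $\mathbf R\!\operatorname{Hom}_R(\Lambda,R)\cong\Lambda$. So $\Lambda$ is Cohen–Macaulay over $R$, and so is its summand $N=f_*\mathcal V$.

The map $\Lambda\to\operatorname{End}_RN$ is a map of reflexive modules which is an isomorphism off the closed point. It is therefore an isomorphism. In particular, $N$ has $m+1$ pairwise non-isomorphic indecomposable summands, one of them $R$. Lemma 2.2 gives $D_{\mathrm{sg}}(Y)\simeq\underline{\operatorname{CM}}R/[N]$.

This category is Krull–Schmidt and hence idempotent complete. The idempotent completion of a singularity category depends only on the formal completion along the singular locus [Or]. We conclude that $D_{\mathrm{sg}}(Y)\simeq\underline{\operatorname{CM}}R'$. ∎

### 5.2 The cusp of genus $g$

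**Lemma 5.2.** *The ring $R_g$ is a cusp with cycle $(2g+5,\ 2^{g-2},\ 6,\ 2^{g-2})$.*

*Proof.* **The cycle of $S_g$.** Blow up the origin. The exceptional divisor is the triangle $xyz=0$ in $\mathbb P^2$. Near a vertex the surface reads
$$xy=z^{n-3}(1+x^n+y^n),$$
and away from the vertices it is smooth. Resolving the three $A_{n-4}$ points gives a resolution $\tilde S$ with the well-known cycle $(3,2^{n-4},3,2^{n-4},3,2^{n-4})$.

Number the components $E_i$ so that $E_0$ is the line $z=0$. Let $u_i\in L$ and $A$ be as in Section 3.1. The group $G$ preserves every component and every node. It fixes $E_0$ pointwise and acts faithfully on the normal direction of $E_0$.

**The quotient.** An element of $G$ which fixes a smooth point of the cycle fixes three points of a component. It thus fixes that component and is a reflection. So $\tilde S/G$ is singular at most at the nodes, where it has cyclic quotient singularities. Resolving them yields a cycle of rational curves, so $R_g$ is a cusp.

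Suppose a chosen generator of $G$ scales the local equations of $E_i$ and $E_{i+1}$ at their node by $e^{2\pi\mathrm i c}$ and $e^{2\pi\mathrm i c'}$. Assign to this node the class
$$cu_i+c'u_{i+1}\in L_{\mathbb Q}/L.$$
The normal bundle of $E_i$ is an equivariant line bundle of degree $-b_i$. Together with $u_{i-1}+u_{i+1}=b_iu_i$, this says that the two nodes of $E_i$ carry the same class. For a suitable generator, the class at $E_0$ is $u_0/n$.

Hence $\tilde S/G$ has the same singularities and intersection numbers as the toric model with the same fan and the $A$-invariant lattice
$$L'=L+\mathbb Z\,u_0/n.$$
It remains to find a smooth $A$-invariant fan in $L'$ with the same support.

**The lattice computation.** Identify $L'$ with $\mathbb Z^2$ so that $u_0=(n,0)$ and $u_1=(n,1)$. Put $l=n-3$. The difference $u_{i+1}-u_i$ is unchanged at an entry $2$ and increases by $u_i$ at an entry $3$. Along the three sides it equals
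$$(0,1),\qquad(n,\ n-2),\qquad e=(n^2-n,\ n^2-3n+1).$$
The corners are
$$u_l=(n,\ n-3),\qquad u_{2l}=\big(n(n-2),\ (n-1)(n-3)\big),\qquad u_{3l}=nw,$$
where $w=\big(n^2-3n+1,\ (n-2)(n-3)\big)$. Thus $Au_0=nw$ and $Au_1=2nw+e$.

For $0\le j\le g-1$ define
$$v_j=(j+1,\ j),\qquad v_{g-1+j}=(g,\ g-1)+j\,(4g+1,\ 4g-3).$$
Then $\det(v_0,v_1)=1$ and $v_{2g-2}=w=Av_0$. At $j=g-1$ we have $v_{j-1}+v_{j+1}=6v_j$. At all other $0<j<2g-2$ we have $v_{j-1}+v_{j+1}=2v_j$.

Finally, $v_1=u_1-(n-2)v_0$ gives $Av_1=(n+2)w+e$. Since $e-(4g+1,4g-3)=w$, we obtain
$$v_{2g-3}+Av_1=(n+4)w=(2g+5)\,v_{2g-2}.$$
The $A$-translates of the $v_j$ thus form a smooth fan with the required support and the claimed cycle. ∎

**Lemma 5.3.** *For every $g\ge2$, the cusp $R_g$ is obtained by nine internal blow-ups on a cycle of $R_0$.*

*Proof.* Start from the cycle $(5,1)$ of (C3). For $g=2$, blow up four points on the first curve and five on the second. This gives $(9,6)$.

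Let $g\ge3$. On each of the two sides of the first curve, perform $g-2$ corner blow-ups, always at the node which lies on the first curve. We obtain the following cycle of $R_0$:
$$(2g+1,\ 1,\ 2^{g-3},\ 3,\ 2^{g-3},\ 1).$$
Now blow up four smooth points on the first curve, three on the curve with entry $3$, and one on each curve with entry $1$. The result is $(2g+5,2^{g-2},6,2^{g-2})$. By Lemma 5.2 and (C1), this cusp is $R_g$. ∎

### 5.3 Main result

**Theorem 5.4.** *For every $g\ge2$ there is a sum $X_g$ of $2g+9$ pairwise non-isomorphic nonfree indecomposable Cohen–Macaulay $R_0$-modules such that, as triangulated categories,*
$$D^\pi\operatorname{Fuk}\Sigma_g\simeq\underline{\operatorname{CM}}R_0/[X_g]\simeq D_{\mathrm{sg}}\big(\operatorname{End}_{R_0}(R_0\oplus X_g)\big).$$

*Proof.* The natural map $S_g\rtimes G\to\operatorname{End}_{R_g}(S_g)$ is an isomorphism off the closed point, where $G$ acts freely. Both sides are reflexive, so it is an isomorphism. The algebra $S_g\rtimes G$ is basic with $n$ simple modules. Hence $S_g$ is the sum of $R_g$ and $2g$ pairwise non-isomorphic nonfree indecomposable $R_g$-modules. Theorem 3.1 and Lemma 2.2 give
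$$D^\pi\operatorname{Fuk}\Sigma_g\simeq\underline{\operatorname{CM}}R_g/[S_g].$$

By Lemma 5.3 and Proposition 5.1, we have $\underline{\operatorname{CM}}R_g\simeq\underline{\operatorname{CM}}R_0/[N]$, where $N$ has nine nonfree summands. This equivalence sends $S_g$ to a sum $N'$ of $2g$ pairwise non-isomorphic indecomposable $R_0$-modules, none of which is a summand of $N$. By Lemma 2.2,
$$D^\pi\operatorname{Fuk}\Sigma_g\simeq\big(\underline{\operatorname{CM}}R_0/[N]\big)/[N']\simeq\underline{\operatorname{CM}}R_0/[N\oplus N']\simeq D_{\mathrm{sg}}\big(\operatorname{End}_{R_0}(N\oplus N')\big).$$
Let $X_g$ be the nonfree part of $N\oplus N'$. ∎

**Corollary 5.5.** *Let $g,h\ge2$.*

1. *There are objects $X,Y$ and a triangle equivalence $D^\pi\operatorname{Fuk}\Sigma_g/[X]\simeq D^\pi\operatorname{Fuk}\Sigma_h/[Y]$.*
2. *The indecomposable objects of $D^\pi\operatorname{Fuk}\Sigma_g$ correspond, through a full functor, to the indecomposable objects of $\underline{\operatorname{CM}}R_0$ with exactly $2g+9$ exceptions.*

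*Proof.* Let $X$ be the image of $X_h$ and $Y$ the image of $X_g$. By Lemma 2.2, both quotients are $\underline{\operatorname{CM}}R_0/[X_g\oplus X_h]$. The second claim follows from Section 2.1. ∎

**Remark 5.6.** Verdier quotients cannot replace ideal quotients in Theorem 5.4. Indeed, $\underline{\operatorname{CM}}R_0$ has no thick subcategories other than zero and itself [Ta].

## 6 The category of closed orbits

In this section we attach a linear category to a skew flow $\phi$. We begin with three properties of the strip, and we end by recovering the Fukaya category from the geodesic flow.

### 6.1 Finiteness in the strip

**Lemma 6.1.** *Let $\Gamma$ be the set of lifts of a closed orbit and let $p$ be periodic.*

1. *The chains in $\Gamma\cap\Diamond(p)$ have bounded length.*
2. *If $p<q$ and $q\not\le p[1]$, then $\Gamma$ contains arbitrarily long chains between $p$ and $q$.*
3. *Let $C\subset\mathbb O$ be compact. Only finitely many $z\in\Gamma$ have a point $w$ on their vertical leaf with $w,\,t_zw\in C$.*

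*Proof.* (1) Let $J\subset(x_p,y_p)$ be a compact fundamental interval for $t_p$. The set $J\times[y_p,x_p+1]$ is compact in $\mathbb O$, and its $t_p$-translates cover the interior of $\Diamond(p)$. So $\Gamma\cap\Diamond(p)$ consists of finitely many $\langle t_p\rangle$-orbits. By (A2), a chain meets each of them at most once.

(2) Take $z\in\Gamma$ and a periodic point $r$ such that $z$ is interior to $\Diamond(r)$. As $j\to\pm\infty$, the points $t_r^jz$ converge to points on the two boundary lines of the strip. By (A3), $\Gamma$ therefore accumulates at every boundary point.

By assumption $x_q>y_p$ or $y_q>x_p+1$. In either case, the open rectangle in $\mathbb R^2$ spanned by $p$ and $q$ contains an interval of a boundary line. Choose points of $\Gamma$ close to many distinct points of this interval.

(3) Suppose there is an infinite sequence of distinct such points $z_m$. We may assume that their first coordinates converge to some $c$. By (A1), we may assume that their heights converge to $c$ or to $c+1$. The fixed points of $t_{z_m}$ in $\mathbb R$ then converge to $c+\mathbb Z$. Choose $s_m=t_{z_m}^{\pm1}$ so that each compact subset of $(c,c+1)$ is moved up for large $m$. The hypothesis gives $c<h\le h'<c+1$ with $s_m(h)\le h'$ for large $m$.

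Let $r$ be a periodic point with $h'-1<x_r<c<y_r<h$. Then
$$x_r\le s_m(x_r)\le c+o(1),\qquad y_r\le s_m(y_r)\le h'.$$
So the points $s_mr$ stay in a compact subset of $\mathbb O$. By (A1) they take finitely many values.

By (A1) and (A2), there are two such points $r$ whose stabilizers meet trivially. Hence the $s_m$ take finitely many values. Each of them fixes only finitely many points with bounded first coordinate. This contradicts the distinctness of the $z_m$. ∎

### 6.2 The definition

For each closed orbit $\alpha$, choose a lift $p_\alpha$ and write $t_\alpha=t_{p_\alpha}$. Let $B(\alpha,\beta)$ be the $k$-vector space with basis
$$\{a\in\pi\mid p_\alpha<ap_\beta\le p_\alpha[1]\}.$$
It is a bimodule over $k[t_\alpha^{\pm1}]$ and $k[t_\beta^{\pm1}]$. We multiply basis elements $a\in B(\alpha,\beta)$ and $b\in B(\beta,\delta)$ in the group $\pi$, and declare the product zero if it is not a basis element of $B(\alpha,\delta)$. This is associative, since $[1]$ preserves the order.

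For given $a$ and $b$, we have $at_\beta^jb=0$ for almost all $j$. To see this, put $p=p_\alpha$, $q=ap_\beta$ and $r=abp_\delta$. If any of the products is nonzero, then $r$ is interior to $\Diamond(q)$. As $j\to\infty$, the height of $t_q^jr$ tends to $x_q+1>x_p+1$. As $j\to-\infty$, its first coordinate tends to $y_q>y_p$.

**Definition 6.2.** The **category of closed orbits** $\mathcal O(\phi)$ consists of finite sums of pairs $(\alpha,E)$, where $E$ is a finite-dimensional $k[t_\alpha^{\pm1}]$-module. Its morphisms are
$$\operatorname{Hom}\big((\alpha,E),(\beta,E')\big)=\delta_{\alpha\beta}\operatorname{Hom}_{t_\alpha}(E,E')\ \oplus\ E^*\otimes_{t_\alpha}B(\alpha,\beta)\otimes_{t_\beta}E'.$$
Module maps compose with everything in the evident way. The remaining compositions are
$$(\xi\otimes a\otimes v)\cdot(\eta\otimes b\otimes v')=\sum_{j\in\mathbb Z}\langle\eta,t_\beta^{-j}v\rangle\ \xi\otimes at_\beta^jb\otimes v'.\tag{6.1}$$

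Reindexing the sum shows that (6.1) respects the tensor relations. Both bracketings of a triple product give the same double sum. Other choices of the lifts $p_\alpha$ give an isomorphic category.

### 6.3 Geodesic flows

**Proposition 6.3.** *Let $\phi$ be the geodesic flow of a closed oriented hyperbolic surface $\Sigma$, and let $k$ be the Novikov field. Then $\mathcal O(\phi)$ is the degree zero cohomological Fukaya category of oriented primitive closed geodesics with local systems.*

*Proof.* We use the polygon counts and signs of [Ab, Se], with spin structures absorbed into the local systems. Here $\mathbb R$ is the universal cover of the circle at infinity. A point $p\in\mathbb O$ represents an oriented geodesic in the hyperbolic plane, and $p[1]$ represents its reverse. The interior of $\Diamond(p)$ parametrizes the geodesics which cross $p$ with one fixed sign. Orient the circle so that these are the even crossings.

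Geodesics bound no bigons, so every even crossing contributes $E^*\otimes E'$ to Floer cohomology. These crossings correspond to the double cosets $\langle t_\alpha\rangle a\langle t_\beta\rangle$ with $ap_\beta$ interior to $\Diamond(p_\alpha)$.

If $\beta=\alpha$, there is in addition $H^0(S^1;E^*\otimes E')$, the space of module maps. If $\beta$ is the reverse of $\alpha$, there is in addition $H^1(S^1;E^*\otimes E')$. This space of coinvariants is the contribution of the elements with $ap_\beta=p_\alpha[1]$.

Regard two even crossings $p\to q\to r$. They bound a triangle with even output exactly when $r<p[1]$, and this triangle is unique. Its orientation is the one counted by $\mu^2$, for otherwise it would multiply two odd generators to an odd one. Its sign is positive, since all corners are even. If $r=p[1]$, the product is the Poincaré pairing, whose fixed sign we absorb into the generator of $H^1(S^1)$. Summing over the lifts $r$, with parallel transport along $q$, gives (6.1) up to area weights.

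Let $\theta_{pq}\in(0,\pi]$ be the angle from $p$ to $q$. By Gauss–Bonnet, the triangle has area $\theta_{pr}-\theta_{pq}-\theta_{qr}$. Rescaling each generator by the power of the Novikov variable given by its angle removes the weights. ∎

Since the weights disappear, $\mathcal O(\phi)$ is a form of this Fukaya category over every field.

## 7 From surgery to quotients

In this section we prove the surgery formula. Throughout, $\phi$ is skew and $\phi'$ is its surgery along $\gamma$ with coefficient $1$. Primes mark the data of $\phi'$. The meridians of the two flows are $\mu$ and $\mu'=\mu t$. We present both categories by paths in the common space $\mathbb U$ and then compare the relations.

### 7.1 Ascending paths

A path is **ascending** if both coordinates increase strictly along it. In $\mathbb U$, we allow an ascending path to start in the germ of an upper right quadrant at a puncture, and to end in the germ of a lower left quadrant.

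For $\alpha\ne\gamma$, choose a lift $\alpha^+=\alpha^-\in\mathbb U$ of $p_\alpha$, and lift $t_\alpha$ to the element of $\Pi$ which fixes it. For $\gamma$, take $p_\gamma=z$ and use $\gamma^\pm$ and $t$ from Section 4.2. The images of these points and germs in $\mathbb O'$ serve as the lifts $p'_\alpha$. Put
$$P(\alpha,\beta)=\{a\in\Pi\mid\text{there is an ascending path from }\alpha^+\text{ to }a\beta^-\}.$$

These sets are closed under products. If the middle orbit is $\gamma$, the concatenated path has to be pushed off the puncture. Pushing it below represents $ab$, and pushing it above represents $a\mu b$.

Let $\rho\colon kP\to B$ send $a$ to its image in $\pi$ if this is a basis element, and to zero otherwise. Define $\rho'\colon kP\to B'$ likewise. Both maps are multiplicative maps of bimodules.

**Lemma 7.1.** *Call two elements of $P(\alpha,\beta)$ equivalent if they are connected by moves $ab\leftrightarrow a\mu b$ with $a\in P(\alpha,\gamma)$ and $b\in P(\gamma,\beta)$.*

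1. *The map $\rho$ is surjective.*
2. *Elements with the same image in $\pi$ are equivalent.*
3. *If $\rho(a)=0$, then for every $m$ the element $a$ is equivalent to a product $a_0a_1\cdots a_m$ in which all intermediate orbits are $\gamma$.*

*The same holds for $\rho'$, with $\mu'$ in place of $\mu$.*

*Proof.* Let $\bar a\in\pi$ with $p=p_\alpha<q=\bar ap_\beta$. An ascending path from $p$ to $q$ is the graph of an increasing function. Choose one whose interior avoids $\Gamma$, and lift it starting at $\alpha^+$. It ends at $a\beta^-$ for a unique lift $a$ of $\bar a$. This proves (1), and all elements of $P$ over $\bar a$ arise in this way.

For (2), interpolate linearly between two such graphs. The strip is convex, so this is a compact family of ascending paths in $\mathbb O$. It sweeps over finitely many points of $\Gamma$, each of them once. Moving a path across one such point is a move $ab\leftrightarrow a\mu b$. Points which are met simultaneously can be treated one after another.

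For (3), Lemma 6.1(2) provides an ascending path from $p$ to $q$ through at least $m$ points of $\Gamma$. Push it below all points of $\Gamma$ which it meets, and apply (2). ∎

### 7.2 Walls and detours

A **wall** is a vertical leaf of $\mathbb U$ which lies over a half-leaf ending at a point of $\Gamma$. The stabilizer of a wall $w$ in $\Pi$ is infinite cyclic. Let $s_w$ be the generator which moves the points of $w$ up. On the route from $\gamma^-$ above the puncture, the wall ending there has $s_w=t$. On the route below, it has $s_w=t^{-1}$. Walls and their generators are the same for $\phi$ and $\phi'$.

A wall separates the plane $\mathbb U$, and ascending paths cross it in one direction only. So the ordered set $W(a)$ of walls crossed by a path for $a\in P(\alpha,\beta)$ depends only on $a$. This set is infinite.

A **pattern** is a finitely supported function $\nu\colon W(a)\to\mathbb N$. If its support is $w_1<\dots<w_l$ and its values are $\nu_1,\dots,\nu_l$, we put
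$$a^\nu=s_{w_1}^{\nu_1}\cdots s_{w_l}^{\nu_l}\,a.$$

This element is represented by a **detoured path**. Follow the original path until it meets $w_1$ in a point $v$. Climb along $w_1$ to $s_{w_1}^{\nu_1}v$. Continue along the translate of the remaining path by $s_{w_1}^{\nu_1}$, and repeat at the next wall.

Tilting the vertical pieces shows that $a^\nu\in P(\alpha,\beta)$. The walls of $a^\nu$ are the walls $h_ww$ for $w\in W(a)$, where $h_w$ is the product of the factors belonging to walls before $w$. Under this identification, the formula $s_{hw}=hs_wh^{-1}$ gives
$$(a^\nu)^{\kappa}=a^{\nu+\kappa}.\tag{7.1}$$

**Proposition 7.2.** *For every $a\in P(\alpha,\beta)$, only finitely many patterns satisfy $\rho(a^\nu)\ne0$. The same holds for $\rho'$.*

*Proof.* The two flows play the same role, so we treat $\rho$. Project a path for $a$ to $\mathbb O$, where it runs from $p$ to $q$. Its walls correspond to the points $z\in\Gamma$ with $x_p<x_z<x_q$. We have $\rho(a^\nu)\neq0$ exactly when the detoured path stays in $\Diamond(p)$. Call such a pattern *short*.

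**Step 1: Short patterns have supports of bounded size.** Each detour contains a *jump*. By this we mean a segment from a point $v$ up to $t_z^{\pm1}v$ on the vertical leaf of some $z\in\Gamma$. Different detours lie on different leaves.

A power of $t_p$ moves any jump of a short pattern into the compact set $J\times[y_p,x_p+1]$ from the proof of Lemma 6.1(1). By Lemma 6.1(3), the points $z$ which occur form finitely many $\langle t_p\rangle$-orbits.

Fix a representative $z$. A jump on its leaf goes from a height $h$ to the height $\max(t_zh,t_z^{-1}h)$. This increasing map has $y_z$ as its only fixed point on the leaf. By (A1), $y_z$ differs from $y_p$ and from $x_p+1$. So there are $h'>y_p$ and $h''<x_p+1$ such that every jump on this leaf inside $\Diamond(p)$ ends at height at least $h'$ and starts at height at most $h''$.

Suppose a short detoured path jumps at $t_p^iz$ and later at $t_p^{i-j}z$. Then $j>0$. The second jump starts above the end of the first, so $h'\le t_p^{-j}h''$. The right side tends to $y_p$ as $j\to\infty$, so $j$ is bounded. Each of the finitely many orbits therefore contributes a bounded number of detours.

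**Step 2: There are finitely many short patterns.** Suppose there is an infinite sequence of distinct short patterns. By Step 1, we may assume that all have the same number $l$ of detours.

Let $z_1,\dots,z_l\in\Gamma$ mark the walls of such a pattern along the original path. Let $v_i$ be the crossing points, $s_i=t_{z_i}^{\pm1}$ the generators moving $v_i$ up, and $\nu_i$ the exponents. All of these vary along the sequence. After passing to a subsequence, we may assume for each $i$:

- the first coordinate of $z_i$ converges;
- $z_i$ is constant or takes pairwise distinct values;
- $\nu_i$ is constant or tends to infinity.

Let $c$ be one of the limits. Let $i$ and $j$ be the first and last index with this limit. Any two points $v\le v'$ of $\Diamond(p)$ satisfy $v'\le v[1]$, and this inequality is $\pi$-invariant. We use it twice.

Assume $c>x_p$. Fix a point $v$ of the original path slightly to the left of $c$. Eventually, a common translate of $v$ and $s_i^{\nu_i}v_i$ lies on the detoured path. So the height of $s_i^{\nu_i}v_i$ is at most $x_v+1<c+1$. Hence $v_i$ and $s_iv_i$ stay in a compact set, and $z_i$ is constant by Lemma 6.1(3). If $v_i$ lies above $z_i$, then the height of $s_i^mv_i$ tends to $c+1$ as $m\to\infty$. In that case $\nu_i$ is constant as well.

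Assume $c<x_q$. Fix a point $v$ of the original path slightly to the right of $c$. Eventually, a common translate of $s_j^{-\nu_j}v_j$ and $v$ lies on the detoured path. So the height of $s_j^{-\nu_j}v_j$ is at least $x_v>c$. As before, $z_j$ is constant. If $v_j$ lies below $z_j$, then the height of $s_j^{-m}v_j$ tends to $c$, so $\nu_j$ is constant.

At least one of the two assumptions holds. It yields a constant wall with first coordinate $c$, and hence $x_p<c<x_q$. So both assumptions hold. Then $z_i$ and $z_j$ are constant and lie on the same leaf, which forces $i=j$. Whether $v_i$ lies above or below $z_i$, the exponent $\nu_i$ is constant.

This applies to every limit $c$. The sequence of patterns is thus constant, a contradiction. ∎

### 7.3 Wall-crossing

For a power series $f\in1+s\,k[[s]]$, define the formal sum
$$\Theta_f(a)=\Big(\prod_{w\in W(a)}f(s_w)\Big)\,a=\sum_\nu f_\nu\,a^\nu.$$
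Here $f_\nu$ is the product, over all walls $w$, of the coefficient of $s^{\nu(w)}$ in $f$. The map $\Theta_f$ commutes with multiplication by $t_\alpha$ on the left and by $t_\beta$ on the right.

A concatenated path crosses the walls of its two parts. If the middle orbit is not $\gamma$, these are all its walls, by (A1). If the middle orbit is $\gamma$, it crosses exactly one more wall, below or above the puncture. We obtain termwise identities
$$\begin{aligned}\Theta_f(ab)&=\Theta_f(a)\,\Theta_f(b)&&\text{if the middle orbit is not }\gamma,\\ \Theta_f(ab)&=\Theta_f(a)\,f(t^{-1})\,\Theta_f(b)&&\text{if it is }\gamma,\\ \Theta_f(a\mu b)&=\Theta_f(a)\,f(t)\,\mu\,\Theta_f(b)&&\text{if it is }\gamma.\end{aligned}\tag{7.2}$$

By Proposition 7.2, the following maps are given by finite sums:
$$\Psi=\rho'\circ\Theta_{1+s}\colon kP\to B',\qquad\Phi=\rho\circ\Theta_{1/(1+s)}\colon kP\to B.$$
Let $I(\alpha,\beta)\subset B(\alpha,\beta)$ be the sub-bimodule spanned by the sums
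$$\sum_{j\in\mathbb Z}(-1)^j\,at^jb,\qquad a\in B(\alpha,\gamma),\quad b\in B(\gamma,\beta).$$

**Proposition 7.3.** *The map $\Psi$ induces isomorphisms of bimodules $B(\alpha,\beta)/I(\alpha,\beta)\to B'(\alpha,\beta)$. They satisfy $\Psi(ab)=\Psi(a)\Psi(b)$ if the middle orbit is not $\gamma$, and*
$$\Psi(ab)=\Psi(a)\,(1+t^{-1})\,\Psi(b)\tag{7.3}$$
*if it is $\gamma$.*

*Proof.* The product formulas hold on $kP$ by (7.2). We show that $\Psi$ and $\Phi$ descend and are mutually inverse.

**The map $\Psi$ descends.** In $\pi'$ we have $\mu=t^{-1}$. Therefore
$$\Psi(a\mu b)=\Psi(a)\,(1+t)\,t^{-1}\,\Psi(b)=\Psi(ab).$$
By Lemma 7.1(2), the value $\Psi(a)$ depends only on the image of $a$ in $\pi$.

Suppose $\rho(a)=0$. By Lemma 7.1(3) and (7.3), the element $\Psi(a)$ lies in $B'(\alpha,\gamma)B'(\gamma,\gamma)^{m-1}B'(\gamma,\beta)$ for every $m$. This space vanishes for large $m$ by Lemma 6.1(1). So $\Psi$ factors through $B$. It kills $I$, because the finite sum
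$$\sum_j(-1)^j\,\Psi(a)\,(t^j+t^{j-1})\,\Psi(b)$$
telescopes to zero.

**The map $\Phi$ descends.** In $\pi$ we have $\mu=1$. By (7.2),
$$\Phi(ab)=\sum_{j\le0}(-1)^j\,\Phi(a)t^j\Phi(b),\qquad\Phi(a\mu'b)=-\sum_{j\ge1}(-1)^j\,\Phi(a)t^j\Phi(b).$$
The difference lies in $I$. So the class of $\Phi(a)$ modulo $I$ depends only on the image of $a$ in $\pi'$. If $\rho'(a)=0$, then Lemma 7.1(3) for $\phi'$ and Lemma 6.1(1) for $\phi$ give $\Phi(a)\in I$. Thus $\Phi$ induces a map $B'\to B/I$.

**The maps are inverse.** Put $f=1+s$ and $f^*=1/f$. By (7.1), we have modulo $I$
$$\Phi\Psi\rho(a)=\sum_\nu f_\nu\,\Phi\rho'(a^\nu)=\sum_{\nu,\kappa}f_\nu f^*_\kappa\,\rho(a^{\nu+\kappa})=\rho\,\Theta_{ff^*}(a)=\rho(a).$$
The rearrangement is legitimate, because the double sum has finitely many nonzero terms by Proposition 7.2. The same computation gives $\Psi\Phi\rho'(a)=\rho'(a)$. Since $\rho$ and $\rho'$ are surjective, the proof is complete. ∎

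### 7.4 Main result

Write $J_j=k[t]/(1+t)^j$. The object $(\gamma,J_1)$ was called $(\gamma,-1)$ in the introduction.

**Theorem 7.4.** *Let $\phi$ be a skew flow and $\phi'$ its surgery along $\gamma$ with coefficient $1$. Then there is an equivalence of $k$-linear categories*
$$\mathcal O(\phi)/[(\gamma,J_1)]\simeq\mathcal O(\phi').$$
*More generally, suppose $\phi'$ arises by surgeries along finitely many orbits $\gamma$ with coefficients $d_\gamma\ge0$. Then $\mathcal O(\phi')$ is the ideal quotient of $\mathcal O(\phi)$ by the sum of all $(\gamma,J_j)$ with $1\le j\le d_\gamma$.*

*Proof.* **The functor.** Put $u=1+t^{-1}$. For a module $E$ on $\gamma$, let $\bar E=E/\ker u$. Multiplication by $u$ factors as
$$E\xrightarrow{\ \mathrm{pr}\ }\bar E\xrightarrow{\ \iota\ }E,$$
with $\mathrm{pr}$ surjective and $\iota$ injective. On all other orbits, put $\bar E=E$ and let $\mathrm{pr}$ and $\iota$ be the identity. Define
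$$\mathsf F(\alpha,E)=(\alpha,\bar E),\qquad\mathsf F(\xi\otimes a\otimes v)=(\xi\circ\iota)\otimes\Psi(a)\otimes\mathrm{pr}(v),$$
and send a module map $h$ to the induced map $\bar h$.

Since $\mathrm{pr}$ and $\iota$ are natural, $\mathsf F$ respects compositions with module maps. It respects (6.1) when the middle orbit is not $\gamma$, by Proposition 7.3. When the middle orbit is $\gamma$, equation (7.3) gives
$$\sum_j\langle\eta,t^{-j}v\rangle\,\Psi(at^jb)=\sum_j\langle\eta,t^{-j}uv\rangle\,\Psi(a)t^j\Psi(b).$$
Here $\langle\eta,t^{-j}uv\rangle=\langle\eta\circ\iota,\,t^{-j}\mathrm{pr}(v)\rangle$, as required. So $\mathsf F\colon\mathcal O(\phi)\to\mathcal O(\phi')$ is a functor. It kills $(\gamma,J_1)$.

**Surjectivity.** Every module on $\gamma$ is a sum of modules $J_j$ and a module on which $u$ is invertible. The latter is unchanged by $E\mapsto\bar E$, and $\bar J_{j+1}=J_j$. So $\mathsf F$ is essentially surjective.

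A map $J_i\to J_j$ is multiplication by a multiple of $(1+t)^{\max(j-i,0)}$. The same polynomial defines a lift $J_{i+1}\to J_{j+1}$. So $\mathsf F$ is surjective on module maps. On the second summand of Definition 6.2, it is the tensor product of three surjections. Hence $\mathsf F$ is full.

**The kernel.** The functor respects the two summands of each morphism space. If $\bar h=0$ for a module map $h$ on $\gamma$, then the image of $h$ lies in $\ker u$, which is a sum of copies of $J_1$.

On the second summand, right exactness of the tensor product shows that the kernel is spanned by tensors $\xi\otimes a\otimes v$ of three kinds:

- $\xi\circ\iota=0$. The morphism factors through $(\gamma,E/uE)$.
- $\mathrm{pr}(v)=0$. The morphism factors through $(\gamma,\ker u)$.
- $a=\sum_j(-1)^ja_1t^ja_2$. By (6.1), the morphism is the composite of $\xi\otimes a_1\otimes1$ and $1\otimes a_2\otimes v$ through $(\gamma,J_1)$.

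All of them lie in the ideal $[(\gamma,J_1)]$, which is therefore the kernel of $\mathsf F$. This proves the first claim.

A surgery with coefficient $d$ is a sequence of $d$ surgeries with coefficient $1$. Since $\bar J_{j+1}=J_j$, the second claim follows by induction. ∎

Let $\phi_{\mathrm{cat}}$ be the suspension flow of the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The geodesic flow of every closed oriented hyperbolic surface is obtained from $\phi_{\mathrm{cat}}$ by finitely many surgeries with integer coefficients. This combines the genus one sections of Birkhoff and Fried [Fr] with Minakawa's theorem, proved in [DS].

**Corollary 7.5.** *Let $\phi_1$ and $\phi_2$ be skew flows obtained from $\phi_{\mathrm{cat}}$ by surgeries, for instance the geodesic flows of any two closed oriented hyperbolic surfaces. Then over every field there are objects $X_1,X_2$ with*
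$$\mathcal O(\phi_1)/[X_1]\simeq\mathcal O(\phi_2)/[X_2].$$

*Proof.* The strip coordinates of $\phi_i$ induce orientations of the two foliations of $\phi_{\mathrm{cat}}$. The matrices $-1$ and $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ define self-equivalences of $\phi_{\mathrm{cat}}$ which permute the four choices of orientations transitively. After moving one of the surgery links, we may assume that $\phi_1$ and $\phi_2$ induce the same choice.

Let $d_1$ and $d_2$ be the surgery coefficients, viewed as finitely supported functions on the closed orbits of $\phi_{\mathrm{cat}}$. The flow with coefficients $\max(d_1,d_2)$ arises from each $\phi_i$ by surgeries with nonnegative coefficients. Apply Theorem 7.4 twice. ∎

## A Discussion

### A.1 Relation to the literature

**Van de Kreeke.** The paper [vdK] asks for an explicit model of the Fukaya category once the punctures are filled, as a step towards a noncommutative mirror. That question was our starting point. We treat the closed surface itself, where [vdK] treats a formal deformation, and our proofs do not use its calculations.

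**Seidel and Efimov.** Theorem 3.1 is the only symplectic input to Theorem 5.4. The polynomial defining $R_0$ is also familiar as the mirror potential of the orbifold sphere with cone orders $2,3,7$; see [CHL].

**Van den Bergh and Iyama–Kalck–Wemyss–Yang.** The link between partial resolutions and ideal quotients is known for rational surface singularities [IKWY, Ue]. Proposition 5.1 adapts that argument. Cusps are not rational, but it suffices that the geometric genus does not change. The new point in Section 5 is that the cusps of all genera lie over the same cusp.

**Kahn and Drozd–Greuel–Kashuba.** The Cohen–Macaulay modules over $R_0$ are classified through vector bundles on a nodal cubic [Ka, DGK]. By Corollary 5.5, this one list describes the indecomposable objects in every genus.

**Igusa–Todorov and Cieliebak–Lazarev–Massoni–Moreno.** The rule that morphisms are rectangles in a strip is that of the continuous derived category of [IT]. Closed orbits of Anosov flows appear as objects in [CLMM], inside the wrapped Fukaya category of a four-dimensional Liouville domain. That category has infinite-dimensional morphism spaces and differs from $\mathcal O(\phi)$.

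**Gaiotto–Moore–Neitzke.** The idea of correcting paths by detours along walls comes from spectral networks [GMN]. Our walls are dense, which is why Proposition 7.2 is needed.

### A.2 What is not proved

Theorem 7.4 is an equivalence of linear categories. We make no claim about higher products, and we do not construct a triangulation of $\mathcal O(\phi)$. The triangle equivalences of Section 5 are proved separately.

Taken together, the two main theorems suggest that the geodesic flow of $\Sigma_g$ arises from that of the $(2,3,7)$ orbifold by $2g+9$ surgeries with coefficient $1$. We have not proved this.

## B Notation

| Notation | Meaning | Reference |
|---|---|---|
| $\mathcal C/[X]$ | ideal quotient | Section 1 |
| $R_0$ | the cusp $x^2+y^3+z^7+xyz$ | Section 1 |
| $S_g$, $R_g$ | mirror hypersurface and its quotient | Section 3.2 |
| $\mathbb O$, $\Diamond(p)$ | orbit space, lozenge | Section 4.1 |
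| $\mathbb U$, $t$, $\mu$ | universal cover of the punctured strip, longitude, meridian | Section 4.2 |
| $B$, $\mathcal O(\phi)$ | bimodules of rectangles, category of closed orbits | Section 6.2 |
| $P$, $\rho$ | ascending paths and their projection | Section 7.1 |
| $W(a)$, $a^\nu$ | walls, detoured path | Section 7.2 |
| $\Theta_f$, $\Psi$, $\Phi$ | wall-crossing maps | Section 7.3 |
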